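\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On concavity of the time separation in Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth Finsler spacetime has locally concave time separation if and only if it is Berwald and has non-negative flag curvature in timelike directions. This removes the Berwald hypothesis from a theorem of Beran, Er\"os, Ohta and Rott and gives a Lorentzian counterpart of the rigidity theorem of Ivanov and Lytchak. For merely continuous Finsler spacetimes we show, under two conditions on geodesics, that concavity forces all tangent spaces to be linearly isometric. The same method yields this conclusion, without further conditions, for locally Busemann convex continuous Finsler manifolds.
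\end{abstract}

\tableofcontents

\section{Introduction}

In the synthetic Lorentzian geometry of Kunzinger and S\"amann \cite{KS18}, sectional curvature is measured by comparing timelike triangles with triangles in a model plane. Beran, Kunzinger and Rott \cite{BKR24} recast these bounds as convexity and concavity properties of the modified time separation along geodesics. Their formulation is a Jensen inequality between three parameters, so it requires no derivatives. They also showed that an upper curvature bound by zero makes the time separation $\tau$ concave along pairs of timelike geodesics \cite[Proposition 6.1]{BKR24}. This property is a curvature condition in its own right. It is the Lorentzian version of Busemann's non-positive curvature \cite{Bus48}, it holds in flat Finslerian models, and it underlies the Cartan--Hadamard theorem of \cite{EG25}. One would therefore like to know which spacetimes satisfy it.

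For smooth Finsler manifolds of positive signature the answer is known. Among Berwald manifolds, local Busemann convexity is equivalent to non-positive flag curvature \cite{KVK04,KK06}, and Ivanov and Lytchak \cite{IL19} proved that Busemann convexity itself implies the Berwald property. In Lorentzian signature, Beran, Er\"os, Ohta and Rott \cite{BEOR25} obtained the first half of this picture: a Berwald spacetime is locally concave precisely when its flag curvature is non-negative in timelike directions. Whether concavity implies the Berwald property was left open. The argument of \cite{IL19} passes through an invariant Riemannian metric, which exists because the isometry group of a norm is compact. For Lorentz norms there need not be any invariant quadratic form, and Berwald spacetimes need not be metrizable \cite{FHPV20}.

In this work we answer the question affirmatively. As in \cite{IL19}, we first show that a linear transport along geodesics preserves the norm. The invariant metric is then replaced by an algebraic lemma that needs no compactness.

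We go on to continuous Finsler structures, which have neither a geodesic equation nor Jacobi fields. Here we work directly with a Jensen inequality, similar in form to that of \cite{BKR24}. Its defect at three consecutive points of a subdivided geodesic controls how much neighbouring tangent norms differ. The defects telescope, and their sum tends to zero with the mesh. Both results are collected in Theorem \ref{thm:main}.

The final section applies the second argument in positive signature. The structure theory of non-smooth Busemann spaces allows the tangent norm to depend on the point, see \cite{FG,GNPC26}. We show that on a continuous Finsler manifold it cannot, which to our knowledge was known only for smooth metrics. We also classify smooth concave surfaces and give examples marking the limits of Lorentzian rigidity.

\section{Preliminaries}

\begin{rem}[Notations and conventions]
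The following conventions are used throughout.
\begin{enumerate}
\item Manifolds are connected, without boundary, and of dimension $n\ge2$. Lorentzian signature is $(-,+,\dots,+)$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.
\item In a chart, tangent spaces are identified with $\R^n$ and $|\cdot|$ is the Euclidean norm. For a function $F$ on $TM$, we write $dF_w$ for its fibre derivative and $\partial_xF(w)$ for its base derivative at $w$.
\item We use Rademacher's theorem, the area formula, invariance of domain and the Brouwer degree without further reference.
\end{enumerate}
\end{rem}

\begin{defi}[Lorentz norms]
A \emph{Lorentz norm} on an $n$-dimensional vector space $V$ is a continuous, positively homogeneous function $F:V\to[0,\infty)$ with two properties. The set $\Omega=\{F>0\}$ is a non-empty convex cone whose closure contains no line, and
\[
F(v+w)\ge F(v)+F(w)\qquad(v,w\in\Omega),
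\]
with equality only for proportional vectors. A linear map $A:(V,F)\to(V',F')$ is \emph{long} if $F'\circ A\ge F$. It is an \emph{isometry} if it is bijective and $F'\circ A=F$.
\end{defi}

Long maps send $\overline\Omega$ into $\overline{\Omega'}$. Since $F'$ is concave on $\Omega'$, they form a closed convex set.

\begin{defi}[Finsler spacetimes]
A \emph{Finsler spacetime} is a $C^1$-manifold $M$ with a continuous function $F:TM\to[0,\infty)$ such that each $F_x$ is a Lorentz norm and the closure of $\Omega=\{F>0\}$ meets each fibre $T_xM$ in $\overline{\Omega_x}$.

An open subset $U$ of a chart is \emph{small} if there is a linear form $\vartheta$ with $\vartheta(v)\ge|v|$ for all $v\in\Omega$ over $U$. A Lipschitz curve $c$ in $U$ is \emph{timelike} if $\dot c\in\Omega$ almost everywhere, and its length is $\len(c)=\int F(\dot c)$. We let $\tau(x,y)$ be the supremum of the lengths of timelike curves from $x$ to $y$ in $U$, or $0$ if there are none. We write $x\ll y$ if $\tau(x,y)>0$. A \emph{geodesic} in $U$ is a timelike curve realizing $\tau$, reparametrized on $[0,1]$ proportionally to length.
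\end{defi}

Every point has a small neighbourhood. In it, a timelike curve from $y$ to $z$ has Euclidean length at most $\vartheta(z-y)$.

\begin{lem}[The time separation to first order]\label{lem:first}
If $U$ is small and $x\in U$, then
\[
\tau(y,z)=F_x(z-y)+o(|z-y|)\qquad\text{as }y,z\to x .
\]
\end{lem}

\begin{proof}
Fix $e\in\Omega_x$ and $\eps>0$. For unit vectors $v\in\overline{\Omega_x}$ we have $F_x(v+\eps e)>F_x(v)$. By compactness, $F_\xi(v)\le F_x(v+\eps|v|e)$ for all $\xi$ near $x$ and $v\in\Omega_\xi$. If $y,z$ are close to $x$, a timelike curve $c$ from $y$ to $z$ stays near $x$ and has Euclidean length $\lambda\le\vartheta(z-y)$. Concavity of $F_x$ gives $\len(c)\le F_x(z-y+\eps\lambda e)$. The upper bound follows from uniform continuity of $F_x$ on bounded sets.

If $F_x(z-y)\ge\eps|z-y|$ and $y,z$ are close to $x$, the straight segment is timelike and has length at least $F_x(z-y)-\eps|z-y|$. Otherwise $\tau(y,z)\ge0$ gives the same lower bound.
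\end{proof}

\begin{defi}[Concave neighbourhoods]\label{def:concave}
Let $U$ be a small open set in which any $x\ll y$ are joined by a geodesic. We call $U$ \emph{bi-concave} if
\begin{equation}\label{eq:concave}
\tau(\alpha(t),\beta(t))\ge(1-t)\,\tau(\alpha(0),\beta(0))+t\,\tau(\alpha(1),\beta(1)),\qquad t\in[0,1],
\end{equation}
for all geodesics $\alpha,\beta$ in $U$ such that, for $i=0,1$, either $\alpha(i)\ll\beta(i)$ or $\alpha(i)=\beta(i)$. We call $U$ \emph{concave} if \eqref{eq:concave} holds whenever $\alpha(0)=\beta(0)$ or $\alpha(1)=\beta(1)$. The spacetime is \emph{locally (bi-)concave} if it is covered by such sets.
\end{defi}

Bi-concavity is the local form of the property in \cite[Proposition 6.1]{BKR24}, and corresponds to the timelike concavity of \cite{BEOR25}. Our rigidity results only use the formally weaker condition of concavity.

\section{Concavity in smooth Finsler spacetimes}

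\begin{defi}[Smooth and Berwald spacetimes]
A Finsler spacetime is \emph{smooth} if $M$ is smooth, $L=-F^2/2$ is smooth on $\Omega$, and its fibre Hessian $g_w$ is non-degenerate for every $w\in\Omega$. In a chart, the Euler--Lagrange equation of $L$ then reads
\begin{equation}\label{eq:EL}
\ddot\gamma+2G(\gamma,\dot\gamma)=0,
\end{equation}
where $G$ is smooth on $\Omega$ and positively $2$-homogeneous in the fibre. The spacetime is \emph{Berwald} if each $G(x,\cdot)$ is the restriction of a quadratic map. In this case \eqref{eq:EL} is the geodesic equation of a smooth torsion-free linear connection $\nabla$. Its \emph{flag curvature} is
\[
K(w,z)=\frac{g_w(R(z,w)w,z)}{g_w(w,w)g_w(z,z)-g_w(w,z)^2},\qquad w\in\Omega_x,\ z\in T_xM\setminus\R w .
\]
\end{defi}

The Finsler spacetimes of Beem \cite{Bee70}, which are those used in \cite{BEOR25}, are smooth in this sense, with $F=\sqrt{-2L}$ on the future cone. We require no regularity at the light cone. Since $\tau$ does not depend on the values of $L$ outside $\Omega$, it can only detect the Berwald property on $\Omega$.

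We write $D$ for fibre derivatives of $G$. Recall the standard identity $\partial_xF(w)z=dF_w(DG_w z)$. In the Berwald case it says that $F$ is constant along $\nabla$-parallel fields in $\Omega$. Such fields therefore never leave $\Omega$, and parallel transport acts by isometries.

\begin{lem}[Sign of the flag curvature]\label{lem:sign}
In a Berwald spacetime, $K\ge0$ is equivalent to
\begin{equation}\label{eq:sign}
dF_w(R(w,z)z)\ge0\qquad\text{for all }w\in\Omega_x,\ z\in T_xM,\ x\in M .
\end{equation}
It suffices to check \eqref{eq:sign} for $z\in\Omega_x$.
\end{lem}

\begin{proof}
The endomorphism $X=R(w,z)$ lies in the holonomy algebra, so $dL_{u}(Xu)=0$ for all $u\in\Omega_x$. Differentiating at $u=w$ in the direction $z$ gives $g_w(z,Xw)+dL_w(Xz)=0$, that is,
\[
F(w)\,dF_w(R(w,z)z)=-g_w(R(z,w)w,z).
\]
The denominator of $K$ is negative, which proves the equivalence. As $g_w(w,Xw)=0$, the right-hand side is unchanged when a multiple of $w$ is added to $z$. A large multiple moves $z$ into $\Omega_x$.
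\end{proof}

The next statement is the classical field argument of the calculus of variations.

\begin{lem}[Short solutions are geodesics]\label{lem:short}
Let $U$ be a small subset of a smooth Finsler spacetime, $x\in U$ and $v\in\Omega_x$. There is $t_0>0$ such that, for all $v'\in\Omega_x$ near $v$, the solution of \eqref{eq:EL} with initial velocity $v'$ realizes $\tau$ on $[-t_0,t_0]$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the hyperplane through $x$ parallel to $\ker dF_{v'}$. Since $g$ is non-degenerate, $v'/F(v')$ extends near $x$ to a smooth field $\nu$ along $\Sigma$ with $F(\nu)=1$ and $dF_\nu|_{T\Sigma}=0$. The solutions with these initial velocities foliate a neighbourhood of $x$ whose size is locally uniform in $v'$. Denote their velocity again by $\nu$ and their parameter by $u$. The first variation formula gives $du=dF_\nu$. By concavity, $du\ge F$ on $\Omega$, with equality at $\nu$. Thus the leaves maximize length within this neighbourhood. As $U$ is small, no timelike curve between points close to $x$ leaves the neighbourhood.
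\end{proof}

The following lemma takes the place of an invariant metric. For quadratic $L$ it is the usual uniqueness argument for the Levi-Civita connection.

\begin{lem}[Vanishing of the first prolongation]\label{lem:prolong}
Let $S:T_xM\times T_xM\to T_xM$ be symmetric and bilinear. If $dL_w(S(z,w))=0$ for all $w\in\Omega_x$ and $z\in T_xM$, then $S=0$.
\end{lem}

\begin{proof}
Differentiate with respect to $w$ in a direction $a$, keeping $z$ fixed:
\[
g_w(a,S(z,w))+dL_w(S(z,a))=0 .
\]
Now put $z=w$. The second term becomes $dL_w(S(a,w))$, which vanishes by assumption. Since $g_w$ is non-degenerate, $S(w,w)=0$ on the open set $\Omega_x$. Hence $S=0$.
\end{proof}

\begin{pop}[Concavity implies the Berwald property]\label{pop:berwald}
A smooth, locally concave Finsler spacetime is Berwald and satisfies $K\ge0$.
\end{pop}

\begin{proof}
Let $x$ lie in a concave neighbourhood and let $v,w\in\Omega_x$. Let $\gamma_\eps$ solve \eqref{eq:EL} with $\gamma_\eps(0)=x$ and $\dot\gamma_\eps(0)=v+\eps w$. Put $\gamma=\gamma_0$ and $J=\partial_\eps\gamma_\eps|_{\eps=0}$. Then
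\[
J(t)=tw-t^2DG_vw+O(t^3),
\]
so $f(t)=F_{\gamma(t)}(J(t)/t)$ is smooth near $t=0$.

Let $0<s<t$ be small. By Lemma \ref{lem:short} we may apply \eqref{eq:concave} to $\gamma$ and $\gamma_\eps$ on $[0,t]$, which gives
\[
\tau(\gamma(s),\gamma_\eps(s))\ge\tfrac st\,\tau(\gamma(t),\gamma_\eps(t)).
\]
Dividing by $s\eps$ and letting $\eps\searrow0$, we obtain $f(s)\ge f(t)$ from Lemma \ref{lem:first}. For $t<s<0$, apply \eqref{eq:concave} to $\gamma_\eps$ and $\gamma$ on $[t,0]$, where they share their final point. This again yields $f(s)\ge f(t)$. Thus $f$ has a local maximum at $0$, and $f'(0)=0$ reads
\begin{equation}\label{eq:T}
dF_w(DG_vw)=\partial_xF(w)v\qquad(v,w\in\Omega_x).
\end{equation}

The right-hand side of \eqref{eq:T} is linear in $v$. Differentiating twice in $v$, we find $dF_w(D^3G_v(a,z,w))=0$ for all $a,z\in T_xM$. Lemma \ref{lem:prolong}, applied to $S=D^3G_v(a,\cdot,\cdot)$, shows that $D^3G=0$ on $\Omega_x$. This set is connected and $G$ is $2$-homogeneous, so $G(x,\cdot)$ is quadratic.

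Now use a $\nabla$-parallel frame along $\gamma$. In it, $F$ is a fixed Lorentz norm and $J(t)=tw-\frac{t^3}6R(w,v)v+O(t^4)$. Hence
\[
0\ge f''(0)=-\tfrac13\,dF_w(R(w,v)v),
\]
and Lemma \ref{lem:sign} gives $K\ge0$.
\end{proof}

\begin{rem}[The reversed inequality]
Only $f'(0)=0$ was needed for the Berwald property. It therefore also follows if \eqref{eq:concave} is reversed for geodesics with one common endpoint and chronologically related other endpoints, since $f$ then has a local minimum at $0$. This is the Busemann-type version of a lower curvature bound.
\end{rem}

For Beem's spacetimes the converse is due to \cite{BEOR25}. We include a proof because our assumptions concern the open cone only.

\begin{pop}[Non-negative flag curvature implies bi-concavity]\label{pop:converse}
A Berwald spacetime with $K\ge0$ is locally bi-concave.
\end{pop}

\begin{proof}
Let $U$ be a small convex normal neighbourhood for $\nabla$. Let $J$ be a Jacobi field along a $\nabla$-geodesic $\gamma:[0,1]\to U$ of any causal type. In a parallel frame, wherever $J\in\Omega$, concavity of $F$ and \eqref{eq:sign} give
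\[
F(J)''=d^2F_J(J',J')-dF_J(R(J,\dot\gamma)\dot\gamma)\le0 .
\]
Suppose that $J(0),J(1)\in\Omega$. For $\lambda\in[0,1]$ let $J_\lambda$ be the Jacobi field along $t\mapsto\gamma(\lambda t)$ with the same boundary values in this frame. The set of $\lambda$ for which $J_\lambda$ stays in $\Omega$ is open and contains $0$. It is closed, because $F(J_\lambda)\ge\min\{F(J(0)),F(J(1))\}$ for such $\lambda$. So $J$ stays in $\Omega$, and
\begin{equation}\label{eq:jacobi}
F(J(t))\ge(1-t)F(J(0))+tF(J(1)).
\end{equation}
By continuity, \eqref{eq:jacobi} also holds for boundary values in $\Omega\cup\{0\}$.

Let $c$ be a timelike curve from $x$ to $y$ in $U$ and put $\tilde c=\exp_x^{-1}\circ c$. Apply \eqref{eq:jacobi} with $J(0)=0$ and $J(1)=\dot c(s)$, divide by $t$ and let $t\searrow0$. This gives $F_x(\dot{\tilde c})\ge F(\dot c)$ almost everywhere. Hence $\len(c)\le F_x(\exp_x^{-1}y)$, with equality only if $\tilde c$ is radial. So the geodesics in $U$ are exactly the timelike $\nabla$-geodesics, and they join any $x\ll y$.

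Finally, let $\alpha,\beta$ be as in Definition \ref{def:concave}. For $i=0,1$ let $\sigma_i$ be the $\nabla$-geodesic from $\alpha(i)$ to $\beta(i)$, and let $\sigma(s,\cdot)$ be the $\nabla$-geodesic from $\sigma_0(s)$ to $\sigma_1(s)$. By \eqref{eq:jacobi}, $F(\partial_s\sigma(s,t))$ is at least the right-hand side of \eqref{eq:concave}. Integration over $s$ proves the claim.
\end{proof}

\section{Concavity in continuous Finsler spacetimes}

We now drop all differentiability assumptions on $F$. The first subsection contains two statements that do not involve causality. They will be used again in Section \ref{sec:impl}.

\subsection{Rigidity from Jensen defects}

For a Lipschitz map $m$ between open subsets of Euclidean spaces, let $\partial m(\xi)$ be Clarke's generalized Jacobian \cite{Cla83}. This is the convex hull of all limits of differentials $Dm(\xi_i)$ with $\xi_i\to\xi$. The averaging in the following proof goes back to Lindenstrauss \cite{Lin64}.

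\begin{lem}[Chain rule]\label{lem:chain}
Let $m$ be Lipschitz near $\xi=\Psi(z)$. If $\Psi$ and $m\circ\Psi$ are differentiable at $z$, then $D(m\circ\Psi)(z)=\Theta\,D\Psi(z)$ for some $\Theta\in\partial m(\xi)$.
\end{lem}

\begin{proof}
Put $E=D\Psi(z)$ and let $m^\eps$ be a mollification of $m$ at scale $\eps^2$. Since $m$ is Lipschitz, the smooth maps
\[
u_\eps(w)=\eps^{-1}\bigl(m^\eps(\xi+\eps Ew)-m(\xi)\bigr)
\]
converge to $D(m\circ\Psi)(z)w$ uniformly on the closed unit ball. By the divergence theorem, the mean of $Du_\eps$ over this ball converges to $D(m\circ\Psi)(z)$. That mean equals $\Theta_\eps E$, where $\Theta_\eps$ is an average of differentials of $m$ at points within $O(\eps)$ of $\xi$. Any limit point of $\Theta_\eps$ has the required properties.
\end{proof}

\begin{pop}[Summing Jensen defects]\label{pop:jensen}
Let $0<t_0<t_1<t_2<1$ be rational and $I=[t_0,1]\cap\Q$. For $t\in I$ let $N_t$ be a norm on $\R^n$ and $e_t$ a linear map, such that
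\[
C^{-1}|w|\le N_t(e_tw)\le C|w|
\]
with $C$ independent of $t$. Whenever $h>0$ and $t\pm h\in I$, suppose we are given linear maps $A_t=A_{t,h}$ and $B_t=B_{t,h}$ with
\begin{equation}\label{eq:mid}
N_t\circ A_t\le N_{t-h},\qquad N_t\circ B_t\le N_{t+h},\qquad 2e_t=A_te_{t-h}+B_te_{t+h}.
\end{equation}
For large $k$ and $h=(t_2-t_1)/k$, put
\[
P_k=B_{t_1}B_{t_1+h}\cdots B_{t_2-h},\qquad Q_k=A_{t_2}A_{t_2-h}\cdots A_{t_1+h}.
\]
Then a subsequence of $(P_k,Q_k)$ converges to a pair $(P,Q)$ with $N_{t_1}\circ P=N_{t_2}$ and $N_{t_2}\circ Q=N_{t_1}$.
\end{pop}

\begin{proof}
Let $\nu_t=N_t\circ e_t$ and $\phi(t)=\int_{\mathbb S}\nu_t$, where $\mathbb S$ is the Euclidean unit sphere. Consider the seminorms $a=N_t\circ A_te_{t-h}$ and $b=N_t\circ B_te_{t+h}$. By \eqref{eq:mid} we have $a\le\nu_{t-h}$, $b\le\nu_{t+h}$ and $2\nu_t\le a+b$. So the Jensen defect $\Delta(t)=\phi(t-h)+\phi(t+h)-2\phi(t)$ satisfies
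\begin{equation}\label{eq:defect}
\Delta(t)\ge\int_{\mathbb S}(\nu_{t-h}-a)+\int_{\mathbb S}(\nu_{t+h}-b)\ge0 .
\end{equation}
In particular, $\phi$ is a bounded convex sequence on the grid $I\cap(t_1+h\mathbb Z)$. The number of grid points on either side of $[t_1-h,t_2+h]$ is of order $1/h$, so the increments of $\phi$ within this interval are $O(h)$. Summing over the grid points in $[t_1,t_2]$, we get
\begin{equation}\label{eq:sum}
\sum_t\Delta(t)=\bigl(\phi(t_2+h)-\phi(t_2)\bigr)-\bigl(\phi(t_1)-\phi(t_1-h)\bigr)=O(h).
\end{equation}

For a linear map $B:(\R^n,N)\to(\R^n,N')$ put
\[
j(B)=\frac{\vol B(\{N\le1\})}{\vol\{N'\le1\}}.
\]
This quantity is multiplicative. A contraction has $j\le1$, with equality only if it is an isometry.

The function $\nu_{t+h}-b$ is non-negative and $2C$-Lipschitz. By \eqref{eq:defect} and \eqref{eq:sum}, its integral over $\mathbb S$ is $O(h)$. For large $k$ it is therefore uniformly small, so that $b\ge1/(2C)$ on $\mathbb S$. In polar coordinates,
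\[
j(B_t)=\frac{\vol\{\nu_{t+h}\le1\}}{\vol\{b\le1\}}=\frac{\int_{\mathbb S}\nu_{t+h}^{-n}}{\int_{\mathbb S}b^{-n}}\ge1-C'\Delta(t),
\]
where $C'$ depends only on $C$ and $n$. Thus $j(P_k)\ge1-C'\sum_t\Delta(t)\to1$, and in the same way $j(Q_k)\to1$. The maps $P_k$ and $Q_k$ are contractions between fixed normed spaces. They subconverge, and the limits are isometries.
\end{proof}

\subsection{Linearizing the midpoint map}

\begin{defi}[Conditions on geodesics]
The geodesics of a small open set $U$ are \emph{uniformly timelike} if, for every $\delta>0$, those of length at least $\delta$ have a common Lipschitz constant in the chart. They are \emph{non-branching} if any two that agree on some interval $[0,t]$ with $t>0$ are equal.
\end{defi}

The first condition prevents geodesics of definite length from becoming tangent to the light cone. Example \ref{ex:spiral} shows that it cannot be omitted.

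\begin{lem}[Lipschitz dependence on endpoints]\label{lem:lip}
Let $U$ be concave with uniformly timelike geodesics, and let $x_0\ll y_0$. All pairs $(x,y)$ near $(x_0,y_0)$ satisfy $\tau(x,y)\ge\frac12\tau(x_0,y_0)$ and are joined by a unique geodesic $t\mapsto m_t(x,y)$. The maps $m_t$, $t\in[0,1]$, are Lipschitz near $(x_0,y_0)$ with a common constant.
\end{lem}

\begin{proof}
Put $\delta=\frac12\tau(x_0,y_0)$ and let $\Lambda$ be a Lipschitz constant for geodesics of length at least $\delta$. Let $\gamma$ be such a geodesic, ending at a point $y$ near $y_0$, and let $s>0$ be small. The vector $w=y-\gamma(1-s)$ satisfies $|w|\le\Lambda s$, and $F_{y_0}(w)\ge\delta s/2$ by Lemma \ref{lem:first}. So there is $c>0$, independent of $\gamma$ and $s$, such that $F_{y_0}(w+y'-y)\ge\delta s/4$ whenever $|y'-y|\le cs$. Using Lemma \ref{lem:first} again,
\begin{equation}\label{eq:push}
|y'-y|\le cs\quad\Longrightarrow\quad\gamma(1-s)\ll y' .
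\end{equation}
The time dual statement holds near $x_0$. Applying both to a geodesic from $x_0$ to $y_0$ shows that $\tau\ge\delta$ near $(x_0,y_0)$.

Now let $\gamma,\gamma'$ be geodesics from $x$ to $y$ and $y'$, with both pairs near $(x_0,y_0)$, and let $s\ge|y-y'|/c$ be small and positive. By \eqref{eq:push} and concavity, for $t>0$,
\[
\gamma((1-s)t)\ll\gamma'(t),\qquad\gamma'((1-s)t)\ll\gamma(t).
\]
The second relation gives $\vartheta(\gamma'(t)-\gamma(t))\le|\vartheta|\Lambda s$. The first then gives
\[
|\gamma'(t)-\gamma((1-s)t)|\le\vartheta\bigl(\gamma'(t)-\gamma((1-s)t)\bigr)\le2|\vartheta|\Lambda s .
\]
Hence $|\gamma'(t)-\gamma(t)|\le(2|\vartheta|+1)\Lambda s$. This proves uniqueness and the Lipschitz bound in $y$. The bound in $x$ is dual.
\end{proof}

\begin{lem}[Differentials of the midpoint map]\label{lem:long}
In the situation of Lemma \ref{lem:lip}, write $m=m_{1/2}$ and let $x\ll y$. Every element of $\partial m(x,y)$ has the form $(a,b)\mapsto\frac12(Aa+Bb)$, where $A:T_xM\to T_{m(x,y)}M$ and $B:T_yM\to T_{m(x,y)}M$ are long.
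\end{lem}

\begin{proof}
By concavity, $\tau(m(x,y),m(x,y+\eps b))\ge\frac12\tau(y,y+\eps b)$. At a point of differentiability, Lemma \ref{lem:first} turns this into $F(Bb)\ge F(b)$. The argument for $A$ is dual. The property passes to limits since $F$ is continuous, and to convex combinations since long maps form a convex set.
\end{proof}

The isometry group of a Lorentz norm may be non-compact. The next proof gets around this by showing that the relevant long maps fix a velocity vector, which turns them into contractions of genuine norms.

\begin{pop}[Tangent spaces along geodesics]\label{pop:mono}
Let $U$ be concave with uniformly timelike, non-branching geodesics. If $p\ll y$ in $U$, then $(T_pM,F_p)$ and $(T_yM,F_y)$ are isometric.
\end{pop}

\begin{proof}
Write $\Phi_t=m_t(p,\cdot)$. Choose $\delta>0$ and a compact neighbourhood $W$ of $y$ on which $\tau(p,\cdot)\ge\delta$. The geodesics from $p$ to $W$ fill a compact set $Z\subseteq U$ and have a common Lipschitz constant $\Lambda$. Fix rationals $0<t_0<t_1<t_2<1$ and put $I=[t_0,1]\cap\Q$.

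\emph{Step 1: Good points.} Call $z\in W$ \emph{good} if all $\Phi_t$, $t\in I$, are differentiable at $z$ and $D\Phi_{t_0}(z)$ is invertible. By uniqueness and non-branching, $\Phi_{t_0}$ is injective, so it maps open sets to open sets. By the area formula, its Jacobian is non-zero on a subset of positive measure of every non-empty open subset of $W$. Hence good points accumulate at $y$.

\emph{Step 2: The midpoint relation.} Let $z$ be good, $\gamma(t)=\Phi_t(z)$ and $e_t=D\Phi_t(z)$. We have $\Phi_{t_0}=m_{t_0/t}(p,\Phi_t(\cdot))$. So Lemma \ref{lem:lip} and compactness of $\gamma([t_0,1])$ give a constant $C$ with $|e_{t_0}w|\le C|e_tw|$ and $|e_tw|\le C|w|$ for all $t\in I$. Thus $e_t$ and $e_t^{-1}$ are uniformly bounded.

For $t\pm h\in I$ we have $\Phi_t=m(\Phi_{t-h},\Phi_{t+h})$. Lemmas \ref{lem:chain} and \ref{lem:long} provide long maps $A_t$ and $B_t$ into $T_{\gamma(t)}M$ with
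\begin{equation}\label{eq:rel}
2e_t=A_te_{t-h}+B_te_{t+h}.
\end{equation}

\emph{Step 3: A fixed vector.} Choose $\eps_i\searrow0$ such that $(z-\gamma(1-\eps_i))/\eps_i$ converges, say to $v_1$. Since $\Phi_t(\gamma(1-\eps))=\gamma(t-t\eps)$, we have
\[
v_t:=\frac{e_tv_1}t=\lim_{i\to\infty}\frac{\gamma(t)-\gamma(t-t\eps_i)}{t\eps_i}\qquad(t\in I).
\]
Hence $|v_t|\le\Lambda$, and $F(v_t)=\ell:=\tau(p,z)$ by Lemma \ref{lem:first}. Applying \eqref{eq:rel} to $v_1$ gives
\[
2tv_t=(t-h)A_tv_{t-h}+(t+h)B_tv_{t+h}.
\]
Both $F(A_tv_{t-h})$ and $F(B_tv_{t+h})$ are at least $\ell$, while $F(2tv_t)=2t\ell$. So both equal $\ell$, and equality holds in the reverse triangle inequality. It follows that
\begin{equation}\label{eq:fixed}
A_tv_{t-h}=B_tv_{t+h}=v_t .
\end{equation}

\emph{Step 4: Auxiliary norms.} Consider the order unit norms
\[
N_t(w)=\inf\{s>0: sv_t\pm w\in\overline{\Omega_{\gamma(t)}}\}.
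\]
If $sv_t\pm w\in\overline{\Omega_{\gamma(t)}}$, then $|w|\le s\,\vartheta(v_t)$. On the other hand, $F$ is uniformly continuous on bounded sets of vectors over $Z$. So $\Omega_{\gamma(t)}$ contains a ball about $v_t$ whose radius depends only on $Z$, $\Lambda$ and $\delta$. Therefore
\begin{equation}\label{eq:equiv}
C_0^{-1}|w|\le N_t(w)\le C_0|w|,
\end{equation}
where $C_0$ is independent of $t$, of $z$ and of $t_0,t_1,t_2$. The maps $A_t,B_t$ preserve the closed cones and satisfy \eqref{eq:fixed}, so they are contractions for these norms.

\emph{Step 5: Isometries.} Proposition \ref{pop:jensen} now yields maps
\[
P:T_{\gamma(t_2)}M\to T_{\gamma(t_1)}M,\qquad Q:T_{\gamma(t_1)}M\to T_{\gamma(t_2)}M
\]
which are isometries for $N_{t_1}$ and $N_{t_2}$. As limits of products of long maps, both are long. The map $QP$ lies in the compact isometry group of $N_{t_2}$, so $(QP)^{k_i}\to\mathrm{id}$ for some sequence $k_i\ge1$. For every $w$,
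\[
F(w)\le F(Pw)\le F((QP)^{k_i}w)\longrightarrow F(w).
\]
Thus $P$ is an isometry of Lorentz norms. By \eqref{eq:equiv}, $P$ and $P^{-1}$ have operator norm at most $C_0^2$.

This bound allows us to let first $z\to y$ through good points, and then $t_1\to0$ and $t_2\to1$, taking $t_0=t_1/2$. Since $F$ is continuous, a subsequence of the maps $P$ converges to an isometry $T_yM\to T_pM$.
\end{proof}

\section{Equivalences and rigidity}

The preceding two sections combine into our main result.

\begin{thm}[Rigidity of concave spacetimes]\label{thm:main}
Let $(M,F)$ be a Finsler spacetime.
\begin{itemize}
\item[(a)] If $(M,F)$ is smooth, the following are equivalent:
\begin{enumerate}
\item $(M,F)$ is locally concave.
\item $(M,F)$ is locally bi-concave.
\item $(M,F)$ is Berwald and its flag curvature is non-negative in timelike directions.
\end{enumerate}
\item[(b)] If $F$ is merely continuous and $M$ is covered by concave neighbourhoods with uniformly timelike, non-branching geodesics, then all tangent spaces $(T_xM,F_x)$ are linearly isometric.
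\end{itemize}
\end{thm}

\begin{proof}
In (a), the implication (ii)$\Rightarrow$(i) holds by definition, (i)$\Rightarrow$(iii) is Proposition \ref{pop:berwald}, and (iii)$\Rightarrow$(ii) is Proposition \ref{pop:converse}.

For (b), let $x$ lie in one of the given neighbourhoods and choose $y\gg x$ in it. By Lemma \ref{lem:lip}, all points $p$ near $x$ satisfy $p\ll y$. By Proposition \ref{pop:mono}, the isometry class of $F_p$ is therefore locally constant, and $M$ is connected.
\end{proof}

Part (b) gives the metric consequence of the Berwald property. We do not construct a connection in this regularity, and we do not know whether non-branching is needed.

\section{Implications and examples}\label{sec:impl}

\subsection{Busemann convex Finsler manifolds}

In positive signature, no condition on geodesics is required. A \emph{continuous Finsler manifold} is a $C^1$-manifold with a continuous function $\|\cdot\|$ on $TM$ that restricts to a norm on each fibre. The norms need not be smooth or strictly convex. In a chart, the length metric satisfies $d(y,z)=(1+o(1))\|z-y\|_x$ as $y,z\to x$.

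Such a manifold is \emph{locally Busemann convex} if every point has a neighbourhood with the following two properties. Any two of its points are joined by a shortest path within it, and $t\mapsto d(\alpha(t),\beta(t))$ is convex for all constant speed shortest paths $\alpha,\beta$ in it. For smooth, strongly convex metrics, the next theorem follows from \cite{IL19}.

\begin{thm}[Constancy of the tangent norm]\label{thm:metric}
All tangent spaces of a locally Busemann convex continuous Finsler manifold are linearly isometric.
\end{thm}

\begin{proof}
In a neighbourhood as above, shortest paths $t\mapsto m_t(x,y)$ are unique and
\[
d(m_t(x,y),m_t(x',y'))\le(1-t)\,d(x,x')+t\,d(y,y').
\]
Hence Lemma \ref{lem:long} holds with contractions of the tangent norms in place of long maps.

Fix $p$ and put $\Phi_t=m_t(p,\cdot)$. Call $z$ \emph{good for $p$} if, for all $t\in(0,1]\cap\Q$, the map $\Phi_t$ has an invertible differential at $z$. For such $z$, Step 2 in the proof of Proposition \ref{pop:mono} verifies the hypotheses of Proposition \ref{pop:jensen}, with $N_t$ the tangent norm at $\Phi_t(z)$. Letting $t_1\to0$ and $t_2\to1$, we see that $T_zM$ is isometric to $T_pM$. It remains to show that any two nearby points have a common good point.

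Work in a chart in which $d$ agrees with a fixed norm up to a factor $1+\eps$, and let $\omega$ be the volume of the unit ball of that norm. Take $r>0$ so small that the closed metric ball $\overline{B_{2r}(p)}$ is compact and lies in this chart and in the given neighbourhood. For $s\in[t,1]$, the map $\Phi_s$ sends $\partial B_r(p)$ to points at distance at least $tr$ from $p$. So $\Phi_t|_{B_r(p)}$ has degree one over every point of $B_{tr}(p)$, and its image contains this ball.

Let $E_t$ be the set of $z\in B_r(p)$ at which all $\Phi_s$ with rational $s$ are differentiable and $D\Phi_t$ is invertible. We have $|\det D\Phi_t|\le(1+\eps)^{2n}t^n$ almost everywhere, so the area formula gives
\[
\vol E_t\ge(1+\eps)^{-3n}\omega r^n .
\]
The sets $E_t$ decrease as $t\searrow0$, because $|D\Phi_sw|\le C|D\Phi_tw|$ for $s<t$. The set of good points in $B_r(p)$ therefore obeys the same bound.

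This also applies to any $p'$ with $d(p,p')<\eps r$. Both sets of good points lie in $B_{(1+\eps)r}(p)$, which has volume at most $(1+\eps)^{2n}\omega r^n$. If $(1+\eps)^{5n}<2$, they must intersect. So the isometry class of the tangent norm is locally constant.
\end{proof}

\subsection{Concave surfaces}

A smooth Busemann convex Finsler surface is Riemannian or flat \cite{IL19}. In Lorentzian signature there is a further family, modelled on the norms of Bogoslovsky \cite{Bog77}.

\begin{cor}[Classification in dimension two]\label{cor:surfaces}
A smooth two-dimensional Finsler spacetime is locally concave if and only if one of the following holds:
\begin{enumerate}
\item It is locally isometric to a plane with a constant Lorentz norm.
\item There is $a\in(0,1)$ such that, in suitable local coordinates, $\Omega=\{w^1,w^2>0\}$ and
\[
F_x(w)=e^{\varphi(x)}(w^1)^a(w^2)^{1-a},\qquad\partial_1\partial_2\varphi\ge0 .
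\]
\end{enumerate}
\end{cor}

\begin{proof}
First let $F$ have the form in (ii), with $\varphi$ arbitrary. Consider the torsion-free connection whose only non-zero Christoffel symbols are $\Gamma^1_{11}=\partial_1\varphi/a$ and $\Gamma^2_{22}=\partial_2\varphi/(1-a)$. Its parallel transport preserves $F$, so its timelike geodesics solve \eqref{eq:EL} and $F$ is Berwald. One computes
\begin{equation}\label{eq:R2}
R(\partial_1,\partial_2)=\partial_1\partial_2\varphi\cdot\mathrm{diag}\Bigl(-\frac1a,\frac1{1-a}\Bigr),
\end{equation}
and hence
\[
dF_w(R(w,z)z)=F(w)\,\partial_1\partial_2\varphi\,\frac{(w^1z^2-w^2z^1)^2}{w^1w^2}.
\]
By Lemma \ref{lem:sign} and Theorem \ref{thm:main}, $F$ is locally concave exactly when $\partial_1\partial_2\varphi\ge0$. Constant Lorentz norms are Berwald with $R=0$, so they are locally concave as well.

Conversely, a locally concave surface is Berwald. If $R\equiv0$, affine coordinates give (i). Otherwise, some value of $R$ generates a non-trivial one-parameter group of isometries of a tangent space. This group preserves both boundary rays of the cone and does not consist of dilations. So it is diagonal and acts transitively on timelike directions. The norm is therefore a multiple of $(w^1)^a(w^2)^{1-a}$, and $0<a<1$ because it vanishes on both rays. By parallel transport, the same holds at every point, and the two boundary rays locally form smooth line fields. Coordinates adapted to them give (ii).
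\end{proof}

\subsection{Limits of rigidity}

In positive signature, a smooth Busemann convex metric has the same geodesics as a Riemannian one \cite{IL19}. The conclusion of Theorem \ref{thm:main}(a) cannot be strengthened in this way.

\begin{ex}[A concave spacetime that is not metrizable]
In Corollary \ref{cor:surfaces}(ii), take $\varphi=x^1x^2$ and $a\ne\frac12$. By \eqref{eq:R2}, $R(\partial_1,\partial_2)$ has non-zero trace. So $\nabla$ preserves no volume form and is not the Levi-Civita connection of any metric, even locally.
\end{ex}

Finally, the direct Lorentzian translation of Theorem \ref{thm:metric} is false. The construction is a boosted version of the slowly spiralling coordinate changes known from continuous Riemannian metrics, cf.\ \cite{CH70}.

\begin{ex}[Geodesics that are not uniformly timelike]\label{ex:spiral}
On the positive quadrant of $\R^2$ put
\[
F_*(w)=\sqrt{w^1w^2}\,\exp\Bigl(f\bigl(\tfrac12\log(w^1/w^2)\bigr)\Bigr),
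\]
and extend by zero. Here $f\not\equiv0$ is smooth, compactly supported and so small in $C^2$ that $F_*$ is a smooth Lorentz norm. Its square is not quadratic on the quadrant. Let $b_\sigma=\mathrm{diag}(e^\sigma,e^{-\sigma})$. As $\sigma\to\infty$, the norms $F_*\circ b_\sigma$ converge locally uniformly to the Minkowski norm $\sqrt{w^1w^2}$.

Choose a smooth function $\sigma$ on $(0,\infty)$ that vanishes for $r\ge1$ and satisfies $|r\sigma'(r)|\le\frac1{10}$, with $\sigma(r)\to\infty$ and $r\sigma'(r)\to0$ as $r\to0$. Put $\psi(x)=b_{\sigma(|x|)}x$ and $\psi(0)=0$. For $x\neq0$,
\[
D\psi(x)=b_{\sigma(|x|)}(\mathrm{id}+E_x),\qquad|E_x|\le|x|\,|\sigma'(|x|)| .
\]
Moreover, $|x|^{11/10}\le|\psi(x)|\le|x|^{9/10}$ on the unit disc, and $\psi$ is the identity outside it. So $\psi$ is a proper local diffeomorphism of the punctured plane of degree one, and hence a homeomorphism of $\R^2$.

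Since $E_x\to0$, the pullback $F=\psi^*F_*$ extends continuously to the origin, with $F_0(w)=\sqrt{w^1w^2}$. This makes $(\R^2,F)$ a Finsler spacetime, and the whole plane is small with $\vartheta(w)=2(w^1+w^2)$. A timelike curve meets the origin at most once, and becomes Lipschitz in either picture when parametrized by $\vartheta$. So $\psi$ identifies the timelike curves of $F$ with those of $F_*$ and preserves their lengths.

Thus $(\R^2,F)$ is bi-concave with non-branching geodesics. Nevertheless, its tangent norm is Minkowskian at the origin and nowhere else. In particular, the assumption of uniformly timelike geodesics cannot be removed from Theorem \ref{thm:main}(b).
\end{ex}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{FHPV20}
\bibitem[Bee70]{Bee70} J.~K. Beem, Indefinite Finsler spaces and timelike spaces, \emph{Canad. J. Math.} 22 (1970).
\bibitem[BEOR25]{BEOR25} T. Beran, D. Er\"os, S. Ohta, F. Rott, Concavity of spacetimes, preprint (2025).
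\bibitem[BKR24]{BKR24} T. Beran, M. Kunzinger, F. Rott, On curvature bounds in Lorentzian length spaces, \emph{J. London Math. Soc.} (2024), doi:10.1112/jlms.12971.
\bibitem[Bog77]{Bog77} G.~Yu. Bogoslovsky, A special-relativistic theory of the locally anisotropic space-time, \emph{Nuovo Cimento B} 40 (1977).
\bibitem[Bus48]{Bus48} H. Busemann, Spaces with non-positive curvature, \emph{Acta Math.} 80 (1948).
\bibitem[CH70]{CH70} E. Calabi, P. Hartman, On the smoothness of isometries, \emph{Duke Math. J.} 37 (1970).
\bibitem[Cla83]{Cla83} F.~H. Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.
\bibitem[EG25]{EG25} D. Er\"os, S. Gieger, A synthetic Lorentzian Cartan--Hadamard theorem, preprint (2025).
\bibitem[FG]{FG} T. Fujioka, S. Gu, Finsler structure of Busemann G-spaces, preprint.
\bibitem[FHPV20]{FHPV20} A. Fuster, S. Heefer, C. Pfeifer, N. Voicu, On the non metrizability of Berwald Finsler spacetimes, \emph{Universe} 6 (2020).
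\bibitem[GCB26]{GNPC26} \emph{Geodesically complete Busemann spaces of nonpositive curvature}, arXiv:2612.16269 (2026).
\bibitem[IL19]{IL19} S. Ivanov, A. Lytchak, Rigidity of Busemann convex Finsler metrics, \emph{Comment. Math. Helv.} 94 (2019).
\bibitem[KK06]{KK06} A. Krist\'aly, L. Kozma, Metric characterization of Berwald spaces of non-positive flag curvature, \emph{J. Geom. Phys.} 56 (2006).
\bibitem[KVK04]{KVK04} A. Krist\'aly, C. Varga, L. Kozma, The dispersing of geodesics in Berwald spaces of nonpositive flag curvature, \emph{Houston J. Math.} 30 (2004).
\bibitem[KS18]{KS18} M. Kunzinger, C. S\"amann, Lorentzian length spaces, \emph{Ann. Global Anal. Geom.} 54 (2018).
\bibitem[Lin64]{Lin64} J. Lindenstrauss, On nonlinear projections in Banach spaces, \emph{Michigan Math. J.} 11 (1964).
\end{thebibliography}

\end{document}
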